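\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\ka\kappa
\let\si\sigma
\let\om\omega
\let\der\partial
\let\ox\otimes
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\Sing{\operatorname{Sing}}
\def\Sym{\operatorname{Sym}}
\def\Sol{\operatorname{Sol}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}

\begin{document}

\title[Solutions of KZ equations and continued fractions]
{The number of solutions of $\mathfrak{sl}_2$ KZ equations\\ in characteristic $p$ and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
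We consider the $\mathfrak{sl}_2$ KZ equations on the singular vectors of weight $n-2r$ in the $n$-th tensor power of the two-dimensional representation, in large characteristic $p$. We compute the dimension of the space of all solutions for every parameter $\ka\in\F_p^\times$ outside an explicit set of density at most $r(3r+2)/(n-2r+1)$. The answer is a sum of products of binomial coefficients. It is governed by the best rational approximations from below to $M/p$, where $M$ is the least positive residue of $-1/\ka$. The proof follows a family of $\mc D$-modules on $\Sym^r\PP^1$ as $M/p$ crosses the Farey fractions.
\end{abstract}

\maketitle

{\it Key words\/}: KZ equations, $p$-curvature, shift operators, Farey fractions

2020 Mathematics Subject Classification: 12H25, 14F10 (11A55, 32G34, 33E50)

\tableofcontents

\section{Introduction}

The Knizhnik--Zamolodchikov equations were found in conformal field theory \cite{KZ}. Over $\C$ they are solved by multidimensional hypergeometric integrals \cite{SV1}. Schechtman and Varchenko observed that the integration can be imitated modulo a prime $p$, which gives polynomial solutions called $p$-hypergeometric \cite{SV2}. In characteristic $p$, a flat connection usually has fewer independent solutions than its rank. Their number is the dimension of the common kernel of the $p$-curvature operators. The basic problem is to find this number.

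We study this problem for the equations with values in $\Sing L^{\ox n}[n-2r]$, the space of singular vectors of weight $n-2r$ in a tensor power of the two-dimensional $\mathfrak{sl}_2$-module $L$. The equations depend on a parameter $\ka\in\F_p^\times$. Let
\[
0<M<p,\qquad M\equiv-1/\ka \pmod p,\qquad \eta=M/p .
\]

For $r=1$ the problem was solved by Varchenko and Vologodsky \cite{VV}. If $p\nmid n$ and $n\eta>1$, then all solutions are $p$-hypergeometric, and their number is $\lfloor n\eta\rfloor$. For higher $r$ and certain $n,\ka,p$, the $p$-hypergeometric solutions were counted in \cite{V2}. The eigenvalues and eigenvectors of the $p$-curvature are studied in \cite{EV, TV}. For $\ka\in\F_p^\times$ the $p$-curvature is nilpotent, so its spectrum does not determine its kernel.

Belkale, Mukhin and Varchenko \cite{BMV} considered $\ka=\pm2$ and $n=2g+1$, where the equations are related to wedge powers of the equations with $r=1$. They found that the number of solutions is $\binom g2$ for $r=2$, and that it is $\binom g3+g-2$ for $r=3$, $\ka=2$. In the last case only $\binom g3$ solutions are $p$-hypergeometric. They posed the problem of finding the dimension for every $r$ when $\ka=\pm2$.

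In this paper we treat arbitrary $r$ and almost all $\ka$. Our main result, Theorem \ref{thm main}, gives the dimension of the space of all solutions, provided that $p$ is large in terms of $n$ and
\begin{equation}\label{cond}
(n-2r+1)\,\{k\eta\}\ \geq\ 3r+2\qquad\text{for } k=1,\dots,r,
\end{equation}
where $\{\cdot\}$ is the fractional part. At most $p\,r(3r+2)/(n-2r+1)$ values of $\ka$ violate \eqref{cond}.

The answer is expressed through the best approximations to $\eta$ from below,
\[
\frac01=\frac{m_0}{k_0}<\frac{m_1}{k_1}<\dots<\frac{m_s}{k_s}<\eta,
\]
with denominators at most $n$. It is simplest when $k_s$ divides $N=n-2r+1$. In that case the dimension equals
\begin{equation}\label{closed}
\sum_{a_0k_0+\dots+a_sk_s=r}\ \prod_{i=0}^s\binom{v_i+a_i-1}{a_i},
\qquad
v_i=N\Big(k_i\frac{m_s}{k_s}-m_i\Big)+2\sum_{h>i}a_h(k_im_h-m_ik_h).
\end{equation}
A term of this sum corresponds to a way of collecting the $r$ integration variables into clusters, with $a_i$ clusters of size $k_i$. For general $N$ there are further terms, in which some of the variables are placed at infinity. The $g-2$ additional solutions of \cite{BMV} are counted by a cluster of size 3, which is present because $1/3$ is a best approximation to $(p-1)/2p$.

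Here is the idea of the proof. The solution space is dual to the top de Rham cohomology of a $\mc D$-module on $\Sym^r\PP^1$. We let $\eta$ grow from $0$. By the theory of shift operators, the module changes only when $\eta$ crosses a fraction $m/k$ with a small denominator. Near such a fraction it is the reduction of a module over $\Q$, whose composition series we compute. When $m/k$ is crossed, clusters of size $k$ appear in the cohomology. The main step is to show that, at the same moment, all larger clusters disappear and all smaller ones survive.

\begin{rem}
Condition \eqref{cond} is used for the vanishing of cohomology of certain line bundles. We do not determine the dimension when it fails. In particular, the case where $n$ is close to $2r$ is not covered. We also do not make the lower bound on $p$ explicit.
\end{rem}

\begin{rem}
Several ingredients come from elsewhere. The shift operators are due to Opdam \cite{O}, and periodicity in $1/\ka$ was applied to the $p$-curvature in \cite{EV}. The composition series in Section \ref{sec loc} belong to the theory of factorizable sheaves at roots of unity \cite{BFS, KS}; we prove the statements that we need. The filtration by clusters follows the method of Feigin and Stoyanovsky \cite{FS}. The selection of cluster sizes by a continued fraction resembles the selection of string lengths in the XXZ model \cite{TS}.
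\end{rem}

\subsection*{Plan of the paper}
In Section \ref{sec KZ} we define the equations and formulate Theorem \ref{thm main}. In Section \ref{sec loc} we study local models over $\C$. In Section \ref{sec p} we construct the modules in characteristic $p$ and relate them to the KZ equations. Theorem \ref{thm main} is proved in Section \ref{sec proof}.

\section{$\mathfrak{sl}_2$ KZ equations}\label{sec KZ}

\subsection{Definition of KZ equations}
Let $n\geq 2r\geq2$. The space $\Sing L^{\ox n}[n-2r]$ consists of the vectors of weight $n-2r$ killed by the raising operator. Its dimension is $\binom nr-\binom n{r-1}$. The KZ equations for a function $I(z_1,\dots,z_n)$ with values in this space are
\begin{equation}\label{KZ}
\Big(\der_a-\frac1\ka\sum_{b\ne a}\frac{P^{(a,b)}-1}{z_a-z_b}\Big)I=0,\qquad a=1,\dots,n,
\end{equation}
where $\der_a=\der/\der z_a$ and $P^{(a,b)}$ exchanges two tensor factors.

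Put $K=\F_p(z_1,\dots,z_n)$. For $\ka\in\F_p^\times$, the solutions with coordinates in $K$ form a vector space $\Sol(n,r,\ka)$ over $K^p=\F_p(z_1^p,\dots,z_n^p)$. Its dimension is the rank of the module of polynomial solutions over $\F_p[z_1^p,\dots,z_n^p]$. By Cartier descent, it is also the dimension over $K$ of the common kernel of the $p$-curvature operators.

\subsection{Solutions over $\C$}
Put $c=1/\ka$. For $J=\{j_1,\dots,j_r\}\subset\{1,\dots,n\}$ let
\[
\om_J=\prod_{i<i'}(t_i-t_{i'})^{2c}\prod_{i,a}(t_i-z_a)^{-c}\,
\Sym_t\Big(\prod_{i=1}^r\frac1{t_i-z_{j_i}}\Big)\,dt_1\wedge\dots\wedge dt_r .
\]
We use the following known results.

\begin{thm}\label{thm C}
\leavevmode
\begin{enumerate}
\item[(i)] The integrals of the forms $\om_J$ over a flat family of twisted cycles are the coordinates of a solution of \eqref{KZ}. For generic $c$ all solutions arise in this way.
\item[(ii)] Let $c,c'\in\C^\times$ and $c-c'\in\Z$. If $c$ is rational, assume that $c$ and $c'$ have the same sign. Then the KZ connections with parameters $1/c$ and $1/c'$ are isomorphic.
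\end{enumerate}
\end{thm}

For part (i) see \cite{SV1} and \cite[Theorem 12.5.5]{V1}. Part (ii) follows from regularity and from Looijenga's topological description of the KZ local system \cite{L}, see also \cite[Section 4]{BF}. That description involves only the classes modulo $\Z$ of certain integer multiples of $c$, and the signs of those multiples that are integers.

\subsection{Dimension formula}
All fractions $m/k$ are written in lowest terms. If $k>1$, the \emph{parent} of $m/k$ is the fraction $m'/k'$ with $0<k'<k$ and $mk'-km'=1$. Every fraction strictly between $m'/k'$ and $m/k$ has denominator at least $k+k'$.

Let $\mu_s=m_s/k_s$ be the largest fraction less than $\eta$ with denominator at most $n$. Let $\mu_{i-1}=m_{i-1}/k_{i-1}$ be the parent of $\mu_i$, the numbering being such that $\mu_0=0/1$. We have $\eta-\mu_s<1/n$. Hence \eqref{cond} implies $k_s>r$.

We define integers $E_i,T_i,J_i$, depending on integers $r$, $j\geq1$ and $l$. All of them are zero if $r<0$. For $r\geq0$ put
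\[
E_0(r,j,l)=\binom{l+r-2}{r}.
\]
Let $i\geq1$. For $j\leq k_i$ put
\begin{align}
T_i(r,j,l)&=E_{i-1}(r,j,l),\label{T1}\\
J_i(r,j,l)&=E_{i-1}(r,j,l)+E_{i-1}(r-j,\,k_i-j,\,l+m_i),\label{J}
\end{align}
where the last term is omitted if $j=k_i$. For $j>k_i$ put
\begin{equation}\label{T2}
T_i(r,j,l)=J_i(r,j',l'),\qquad\text{where}\quad 1\leq j'\leq k_i,\quad k_il'-m_ij'=k_il-m_ij-1 .
\end{equation}
Finally, with $\si=k_il-m_i(n-2r+1+j)$, put
\begin{equation}\label{E}
E_i(r,j,l)=\sum_{a\geq0}\binom{\si+a-2}{a}\,T_i(r-ak_i,\,j,\,l+2am_i).
\end{equation}

\begin{thm}\label{thm main}
For every $n$ there is a number $p_0(n)$ with the following property. Let $p\geq p_0(n)$, and let $r\geq 1$ and $\ka\in\F_p^\times$ satisfy \eqref{cond}. Then
\[
\dim_{K^p}\Sol(n,r,\ka)=J_s(r,j,l),
\]
where the integers $j,l$ are determined by $1\leq j\leq k_s$ and $k_sl=m_s(n-2r+1+j)$.
\end{thm}

Theorem \ref{thm main} is proved in Section \ref{sec end}.

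\begin{cor}
If, in addition, $k_s$ divides $N=n-2r+1$, then the dimension is given by \eqref{closed}.
\end{cor}

\begin{proof}
We start with $j=k_s$ and $l=N\mu_s+m_s$. If $j=k_{i+1}$ in \eqref{T2}, then $j'=k_i$ and $l'=l-m_{i+1}+m_i$. So the last term of \eqref{J} never occurs, and $\si=v_i+1$ in \eqref{E}.
\end{proof}

\subsection{Examples}
Let $\ka=2$, $n=2g+1$, $r=3$, with $g$ large. Then $\mu_i=i/(2i+1)$, $s=g$ and $(j,l)=(5,g)$. We get
\[
J_s(3,5,g)=E_1(3,5,g)=E_0(3,3,g-1)+(g-2)=\binom g3+g-2,
\]
in agreement with \cite{BMV}.

Let $\ka=-9$, $p\equiv2\pmod 9$, $n=41$, $r=3$. Then $M=(4p+1)/9$, and the fractions $\mu_i$ are $0,\frac13,\frac25,\frac37,\frac49$. For large $p$, formula \eqref{closed} gives $\binom{18}3+12=828$ solutions. The rank of the system is $9840$.

\section{$\mc D$-modules on symmetric powers of the line}\label{sec loc}

In this section the ground field is $\C$. We use right $\mc D$-modules.

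\subsection{Modules $\mc P$ and $\mc B$}
Let $Y_r=\Sym^r\mathbb A^1$. Its points are divisors $t_1+\dots+t_r$ on the line. Put
\[
e=t_1\cdots t_r,\qquad \delta=\prod_{i<i'}(t_i-t_{i'})^2,\qquad
\Psi(c,x)=e^{x-1}\delta^c\,dt_1\wedge\dots\wedge dt_r .
\]
The vector fields tangent to the divisor $e\delta=0$ have the basis $\xi_a=\sum_it_i^a\,\der/\der t_i$, $a=1,\dots,r$. For such a field $\xi$ we have $\operatorname{Lie}_\xi\Psi=\alpha(\xi)\Psi$ with a polynomial $\alpha(\xi)$. Define
\[
\mc P_r(c,x)=\mc D\big/\textstyle\sum_\xi(\xi+\alpha(\xi))\mc D .
\]
We denote its generator by $\Psi(c,x)$. Define $\mc B_r(c)$ in the same way from the form $\delta^c\,dt_1\wedge\dots\wedge dt_r$ and the divisor $\delta=0$.

These modules \emph{factorize}. Suppose that a divisor has multiplicity $b$ at $0$ and multiplicities $r_1,r_2,\dots$ at other points. Then, \'etale locally near it, $\mc P_r$ is $\mc P_b\boxtimes\mc B_{r_1}\boxtimes\mc B_{r_2}\boxtimes\cdots$, twisted by a nonsingular connection of rank one.

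Multiplication of the generator by $e$ or $\delta$ defines the \emph{shift maps}
\[
\mc B_r(c+1)\to\mc B_r(c),\qquad \mc P_r(c,x+1)\to\mc P_r(c,x),\qquad \mc P_r(c+1,x)\to\mc P_r(c,x).
\]
To these three maps we attach, respectively, the polynomials
\[
\beta_0=\prod_{k=2}^r\prod_{a=1}^{k-1}(kc+a),\qquad
\beta_1=\prod_{j=1}^r\big(x+(j-1)c\big),\qquad
\beta_2=\beta_0\prod_{j=2}^r\prod_{a=0}^{j-2}\big(x+(j-1)c+a\big).
\]
For a holonomic module on $Y_r$, let $\chi$ be the multiplicity of the cotangent space at the origin in its characteristic cycle.

\begin{lem}\label{lem P}
\leavevmode
\begin{enumerate}
\item[(i)] The module $\mc P_r(c,x)$ is holonomic, its characteristic cycle does not depend on $c,x$, and $\chi(\mc P_r)=1$.
\item[(ii)] A shift map is an isomorphism if its polynomial $\beta_i$ does not vanish. This remains true in characteristic $p$, if $p$ is large in terms of $r$.
\item[(iii)] The dual of $\mc P_r(c,x)$ is $\mc P_r(-c,1-x)$, and the dual of $\mc B_r(c)$ is $\mc B_r(-c)$. The dual of a shift map is a shift map.
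\end{enumerate}
\end{lem}

\begin{proof}
The common zeros of the symbols of $\xi_1,\dots,\xi_r$ form the union of the conormal bundles to finitely many strata. So the symbols are a regular sequence, and the associated graded module of $\mc P_r$ is the quotient by them. In particular, the family $\mc P_r$ is free over $\C[c,x]$. Take the power sums $s_1,\dots,s_r$ as coordinates, with dual coordinates $\zeta_b$. The symbol of $\xi_a$ is $\sum_bb\,s_{a+b-1}\zeta_b$. The parts of these symbols that are linear in $s_1,\dots,s_r$ form a triangular system with $\zeta_1$ on the diagonal. This proves (i).

The Euler field acts on $\mc P_b$ with eigenvalues in $-b(x+(b-1)c)+\Z$. The Euler field centered at the center of mass acts on $\mc B_b$ with eigenvalues in $-b(b-1)c+\Z$. On a module supported at the zeros of the field, the eigenvalues are integers. By factorization, for generic $c,x$ no composition factor is supported on $e\delta=0$. Therefore the family $\mc P_r$ is the submodule $\Psi\,\mc D[c,x]$ of the module of multivalued forms. The same holds for $\mc B_r$.

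Now (ii) follows from Opdam's functional equations \cite{O}. They say that the shifted form is taken to $\beta_i$ times the original form by a differential operator that is polynomial in $c,x$ and defined over $\Q$. We recall their construction from \cite{H}. For $\mc B_r$ use the root system $A_{r-1}$, and for $\mc P_r$ use $B_r$ in the variables $\sqrt{t_i}$. Let $\pi$ be the product of the positive roots in one orbit, and let $T$ denote the Dunkl operators. The operator $f\mapsto\pi^{-1}\pi(T)f$ acts on invariant polynomials. Integration by parts shows that it takes the shifted form to $\pm(\pi(T)\pi)$ times the original one. The constant $\pi(T)\pi$ is proportional to a ratio of two Macdonald--Mehta integrals, that is, to $\beta_i$. The resulting inverses of the shift maps have finitely many denominators, so they can be reduced modulo large $p$.

Part (iii) is the duality theorem for logarithmic connections along a free divisor $Z$: the dual of the module induced from $\mc E$ is functorially the module induced from $\mc E^*(Z)$, see \cite{CN}. The induction has no higher derived functors here, because the symbols are a regular sequence.
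\end{proof}

It follows that, for rational $c<0$, the module $\mc B_r(c)$ is the $*$-extension from $\delta\ne0$. The module $\mc P_r(c,x+a)$ is the $*$-extension from $e\neq0$ for integers $a\ll0$, and the $!$-extension for $a\gg0$. If $\beta_1$ has no zero in $x+\Z$, these two extensions coincide. We then call the module \emph{clean}. Cleanness passes to subquotients, so a clean module has no composition factor supported on $e=0$.

\subsection{Modules $\mc L^j$}
For $j\geq1$ define
\[
\mc L^j_r(c)=\operatorname{Image}\big(\mc P_r(c,x+1)\to\mc P_r(c,x)\big),\qquad x=-(j-1)c .
\]
Its dual is $\mc L_r^j(-c)$. The \emph{depth} of a simple module is the multiplicity of $0$ at the generic point of its support.

\begin{lem}\label{lem L}
Let $x=-(j-1)c$.
\begin{enumerate}
\item[(i)] If $r\geq j$, then $\mc P_r(c,x)/\mc L^j_r(c)$ maps onto the direct image of $\mc P_{r-j}(c,x+2jc)$ under the embedding $Y_{r-j}\to Y_r$ that adds $j$ points at $0$.
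\item[(ii)] The module $\mc L_r^j(c)$ has no composition factor of depth $\geq j$.
\item[(iii)] If $c<0$ is rational and $a\geq1$, then $\mc P_r(c,x+a)\to\mc L_r^j(c)$ is surjective. It is an isomorphism where the multiplicity of $0$ is less than $j$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we send generator to generator. The fields $\xi$ are tangent to $Y_{r-j}$, so we need only check that the two functions $\alpha(\xi)$ agree on it. This can be done at its generic point. By factorization we may therefore assume $r=j$. Then all $\alpha(\xi)$ vanish at the origin, since $\alpha(\xi_1)=j(x+(j-1)c)=0$. The map kills $e\Psi$, which proves (i).

By (i) and Lemma \ref{lem P}(i), $\chi(\mc L^j_b)=0$ for $b\geq j$. Factorization gives (ii).

For $a\geq0$, the factor $a+(j'-j)c$ of $\beta_1(c,x+a)$ can vanish only if $j'\geq j$. This gives the second claim of (iii). The cokernel then has only factors of depth $\geq j$, and it vanishes by (ii).
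\end{proof}

\subsection{Clusters}
In the rest of this section $c<0$ is rational with denominator $k$.

Let $\mc I_r\subset\mc B_r(c)$ be the minimal extension. Let $\mc S_a$ be the sign-isotypic summand of the direct image of $\om_{\mathbb A^a}$ on $Y_a$. It is the minimal extension of the module of forms $G(u)\,du_1\wedge\dots\wedge du_a$ with symmetric $G$. For a module $\mc N$ on $Y_{r-ak}$, let $\mc S_a\star\mc N$ be the direct image of $\mc S_a\boxtimes\mc N$ under the finite map
\[
Y_a\times Y_{r-ak}\to Y_r,\qquad (D_1,D_2)\mapsto kD_1+D_2 .
\]

\begin{lem}\label{lem B}
If $k=1$, then $\mc B_r(c)=\mc S_r$. If $k\geq2$, then $\mc B_r(c)$ has a unique composition series. Its factors, starting from the socle, are $\mc S_a\star\mc I_{r-ak}$ for $a=0,1,\dots,\lfloor r/k\rfloor$.
\end{lem}

\begin{proof}
Suppose that $r\geq2$ and that $\mc B_r(c)$ has a factor supported on the main diagonal $t_1=\dots=t_r=u$. By translation invariance, this factor is the direct image of $\om_{\mathbb A^1}$. Its twist by $e^{x-1}=u^{r(x-1)}$ is not clean when $rx\in\Z$. Hence
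\[
\tfrac1r\Z\ \subset\ \{0,-c,\dots,-(r-1)c\}+\Z ,
\]
which forces $r=k$. Each such factor contributes a delta module at the origin to $\mc P_r(c,x)$ for integers $x\ll0$. So there is at most one, by Lemma \ref{lem P}(i).

For $r=k\geq2$ there is one. Indeed, $\beta_0$ is the Bernstein--Sato polynomial of our form \cite{O}, and it has a root in $c+\Z$, so $\mc B_k(c)$ is not simple. As $\mc B_k(c)$ is a $*$-extension, we obtain a nonsplit sequence
\begin{equation}\label{res}
0\to\mc I_k\to\mc B_k(c)\xrightarrow{\ \rho\ }\mc S_1\star\mc I_0\to0 .
\end{equation}

By factorization, $\mc B_r(c)$ is simple if $k=1$. If $k\geq2$, it has exactly one factor for each $a$. This factor has rank one on the stratum with $a$ points $u_i$ of multiplicity $k$ and all other points simple. Near that stratum the module is a product of $a$ copies of \eqref{res}, so it has a unique simple quotient. Thus a submodule that contains the $a$-th factor contains all preceding ones.

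It remains to identify the local system on the stratum. The simple points $t_i$ have their original exponents, and the factors $(u_i-t_{i'})^{2kc}$ are single valued. For the exchange of two clusters, pass to left modules, with generator $\delta^{c-1/2}$. The exchange multiplies $(u_1-u_2)^{k^2(2c-1)}$ by $(-1)^k$, and it multiplies the determinant of the normal bundle by $(-1)^{k-1}$. The product is $-1$, as for $du_1\wedge du_2$. A finite map that is birational onto its image preserves minimal extensions, so the factor is $\mc S_a\star\mc I_{r-ak}$.
\end{proof}

We call $\rho$ the \emph{residue} along a cluster of size $k$.

\subsection{Clusters and the origin}
Let $k\geq2$. Let $\mc J_r(x)$ be the $*$-extension of $e^{x-1}\mc I_r$ from $e\ne0$, and let $\mc S_a^*$ be the $*$-extension of $\mc S_a$ from $u_1\cdots u_a\neq0$.

\begin{lem}\label{lem J}
Let $1\leq j\leq k$ and $x\equiv-(j-1)c\pmod\Z$.
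\begin{enumerate}
\item[(i)] The module $\mc L^j_r(c)$ has no factor of positive depth.
\item[(ii)] If $j=k$ or $r<j$, then $\mc J_r(x)$ is simple. Otherwise it has length two, and its simple quotient is the minimal extension of $\Psi(c,x+2jc)$ on $Y_{r-j}$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\mc P_b(c,x)$ is clean for $b<j$. Together with Lemma \ref{lem L}(ii), this gives (i).

For (ii), it suffices by factorization to show that $\mc J_b(x)$, $b\geq1$, has one factor supported at the origin if $b=j<k$, and none otherwise.

Let $b<k$. Then $\mc J_b(x)$ is one of the modules $\mc P_b$, and $\chi=1$. If $b<j$, it is clean. If $b=j$, Lemma \ref{lem L}(i) gives the required factor. If $b>j$, the quotient $\mc P_{b-j}(c,x+2jc)$ is simple, since $b-j<k-j$. This quotient already has $\chi=1$, so there is no factor at the origin.

Let $b\geq k$, and write $b=ak+b'$ with $0\leq b'<k$. The characteristic cycle of $\mc J_b(x)$ does not depend on $x$, see \cite[Section 3]{G}. Take $x\equiv-(b'-1)c$ with $x\ll0$. By Lemma \ref{lem B}, $\mc P_b(c,x)/\mc J_b(x)$ has the quotient $\mc S_a^*\star\mc J_{b'}(x)$, which has a factor at the origin. Since $\chi(\mc P_b)=1$, we get $\chi(\mc J_b)=0$.
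\end{proof}

Note that $x+2jc\equiv-(k-j-1)c\pmod\Z$. Thus, in the quotient, $j$ is replaced by $k-j$.

\section{Reduction modulo $p$}\label{sec p}

From now on $p$ is large in terms of $n$, and $r,j\leq n$. A \emph{fraction} means a fraction with denominator at most $n$.

\subsection{Global modules}
Let $X_r=\Sym^r\PP^1_K=\PP^r_K$. Let $\mc D$ be the sheaf of differential operators, without divided powers, in the coordinates of $X_r$ and in $z_1,\dots,z_n$. The factor $dz_1\wedge\dots\wedge dz_n$ of top forms is omitted from the notation.

Take an integer $c$ and an integer exponent $x$ at each of the marked points $z_1,\dots,z_n,\infty$. The local forms $\Psi$, written in the coordinates $t-z_a$ and $1/t$, generate a line bundle of rational forms on $X_r$. Logarithmic vector fields act on it. We consider the induced $\mc D$-module. Locally it is a product of modules $\mc P$ and $\mc B$. All these modules have the same restriction to the open set of reduced divisors that avoid the marked points. The shift maps are induced by inclusions of line bundles.

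Let $\mc M_r(c;x)$ be the image of the module with exponents $1-c$ at all $z_a$ in the module with exponents $-c$, the exponent at $\infty$ being $x$ in both. Thus its local model at each $z_a$ is $\mc L^2(c)$. Put
\[
\mc M_r(c;j,l)=\operatorname{Image}\big(\mc M_r(c;x+1)\to\mc M_r(c;x)\big),\qquad x=-(j-1)c-pl .
\]
Its local model at $\infty$ is $\mc L^j(c)$. Increasing $l$ by 1 tensors it with $\mc O(p)$.

Fix an integer $C$ that is large in terms of $n$. For a fraction $\mu=m/k$ put
\[
c^+=\lfloor-p\mu-C\rfloor,\qquad c^-=\lceil-p\mu+C\rceil,\qquad x^+=-(j-1)c^+-pl,
\]
and define
\begin{gather*}
\mc M_\mu^\pm(r,j,l)=\mc M_r(c^\pm;j,l),\\
\mc M_\mu^*(r,j,l)=\mc M_r(c^+;x^+-C^2),\qquad
\mc M_\mu^!(r,j,l)=\mc M_r(c^+;x^++C^2).
\end{gather*}
Define also
\[
\tau_\mu(r,j,l)=l-(n-2r+1+j)\mu,\qquad \si_\mu=k\tau_\mu\in\Z .
\]

\begin{lem}\label{lem ch}
The shift maps give the following isomorphisms.
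\begin{enumerate}
\item[(i)] $\mc M_\mu^+(r,j,l)=\mc M^-_{\nu}(r,j,l)$, if $\mu<\nu$ are consecutive fractions.
\item[(ii)] $\mc M^!_\mu(r,j,l)=\mc M^*_\mu(r,j',l')$, if $kl'-mj'=kl-mj-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We compare $c$ and $c+1$. At each marked point we connect the targets of the two maps that define $\mc L^j$ by the shifts
\[
(c,x)\to(c,x-j+1)\leftarrow(c+1,x-j+1).
\]
We connect their sources by the shifts
\[
(c,x+1)\leftarrow(c+1,x+1)\to(c+1,x-j+2).
\]
The factors of $\beta_1,\beta_2$ with index $j$ are congruent to nonzero integers of absolute value less than $j$. Every other factor has the form $ac+b$ with $0<|a|\leq n$ and $|b|\leq3n$. It is nonzero modulo $p$, because $-c/p$ is at distance at least $C/p$ from every fraction. Apply Lemma \ref{lem P}(ii).

(ii) For $c=c^+$, the zeros of $\beta_1$ modulo $p$ lie within $n(C+1)$ of $\frac pk\Z$. The two values of $x^+$ lie within that distance of two consecutive points of $\frac pk\Z$. So no zero is met between the two modules.
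\end{proof}

\subsection{The modules at a fraction}\label{sec frac}
For the modules attached to $\mu$, write
\[
c=c_1-p\mu,\qquad x=x_1-p\big(l-(j-1)\mu\big).
\]
The rational numbers $c_1,x_1$ belong to a finite set independent of $p$ and $l$. The denominator of $c_1$ is $k$. We have $c_1>0$ for $\mc M^-$, and $c_1<0$ for the other three modules.

In characteristic 0, the local models with parameters $c_1,x_1$ glue to a twisted $\mc D$-module on $\PP^r$, with twist $(n-2r+2)c_1-x_1$ modulo integers. The results of Section \ref{sec loc} are local, so they apply to it. Only finitely many modules and maps occur. By generic freeness, their reduction modulo large $p$ preserves exact sequences, images and proper direct images.

Locally the reduction is our module, since the defining relations depend only on the exponents modulo $p$. Globally, passing from $c_1,x_1$ to $c,x$ changes the twist by $p\tau_\mu$. The map $X_a\times X_{r-ak}\to X_r$ pulls $\mc O(1)$ back to $\mc O(k)\boxtimes\mc O(1)$. Hence, in a subquotient $\mc S_a\star\mc N$, the first factor is tensored with $\mc O(p\si_\mu)$, and the second has the same $\tau_\mu$ as the whole module. Below, $\mc S_a$ includes this twist, and $\mc S_a^*$ is its $*$-extension across $\infty$. Both are reduced from characteristic 0.

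\begin{prop}\label{prop str}
Let $\mu=m/k$. In {\rm(i)--(iii)} assume that $k\geq2$ and $j\leq k$.
\begin{enumerate}
\item[(i)] There are maps $\mc M^-_\mu\twoheadrightarrow\mc I_\mu\hookrightarrow\mc M^+_\mu$, where $\mc I_\mu(r,j,l)$ is the reduced minimal extension. The module $\mc M^+_\mu$ has an increasing filtration with quotients
\[
\mc S_a\star\mc I_\mu(r-ak,j,l+2am),\qquad a=0,1,\dots .
\]
The module $\mc M_\mu^-$ has the same quotients in the opposite order.
\item[(ii)] There is a map $D:\mc S_1\star\mc M_\mu^-(r-k,j,l+2m)\to\mc M_\mu^-(r,j,l)$ with cokernel $\mc I_\mu$. Under factorization into two disjoint groups of points, $D$ becomes $D\boxtimes1+1\boxtimes D$.
\item[(iii)] The module $\mc M^*_\mu$ has an increasing filtration with quotients $\mc S_a^*\star\mc J_\mu(r-ak,j,l+2am)$. Here $\mc J_\mu=\mc I_\mu$ if $j=k$. If $j<k$, there is an exact sequence
\[
0\to\mc I_\mu(r,j,l)\to\mc J_\mu(r,j,l)\to\mc I_\mu(r-j,k-j,l+m)\to0,
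\]
where the last module is placed on the divisors that contain $j\cdot\infty$.
\item[(iv)] For all $k,j$ there is a surjection $\mc M_\mu^!\to\mc M_\mu^+$, which is an isomorphism where the multiplicity of $\infty$ is less than $j$. Its kernel is filtered by direct images under finite maps of modules $\mc S_a\boxtimes\mc I_\mu(r',j',l')$ with $r'\leq r$, $j'\leq k$ and the same $\tau_\mu$. For $k=1$ these are replaced by modules $\mc S_a$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in characteristic 0. By Lemma \ref{lem J}(i), $\mc M^+$ has no factor supported on divisors that meet a marked point. So (i) follows from Lemma \ref{lem B} and duality. Part (iii) follows by applying the $*$-extension across $\infty$, which is exact, and then Lemma \ref{lem J}(ii). Part (iv) follows from Lemma \ref{lem L}(iii), because $\mc M^!$ and $\mc M^*$ have the same composition factors. For $k=1$ all exponents are integers, and every factor is a module $\mc S_a$ with the remaining points placed at marked points.

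For (ii) we construct the dual map $\mc M^+\to\mc S_1\star\mc M^+$. Let $V\subset X_1\times X_{r-k}$ be the open set where all points are distinct and unmarked. The residue $\rho\boxtimes1$ gives a map from $\mc M^+$ to the direct image of the $*$-extension from $V$. This module contains $\mc S_1\star\mc M^+$. Every factor of the quotient is supported on divisors that meet a marked point or have a multiplicity greater than $k$. Since $\mc M^+$ has no such factor, the map lands in $\mc S_1\star\mc M^+$. It is determined by its restriction to $V$, which gives the factorization property. Its kernel is $\mc I_\mu$, because the composition series is unique.
\end{proof}

Let $\mu'$ be the parent of $\mu$, and let $j\leq k$. Composing the maps of Lemma \ref{lem ch}(i) and Proposition \ref{prop str}(i) over all intermediate fractions, we obtain a map
\begin{equation}\label{slide}
\mc M^+_{\mu'}(r,j,l)\to\mc I_\mu(r,j,l).
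\end{equation}
It is compatible with factorization. It is an isomorphism where all multiplicities are less than $k$.

\subsection{Top de Rham cohomology}
Let $\Theta$ be the sheaf of vector fields, including the fields $\der_a$. The de Rham complex $\mc N\ox\wedge^{-\bullet}\Theta$ lies in degrees $\leq0$ and is linear over $p$-th powers. We write $\HH^i(\mc N)$ for its hypercohomology. Its top cohomology sheaf
\[
\mc Q(\mc N)=\mc N/\mc N\Theta
\]
is a coherent sheaf on the Frobenius twist $\PP^r_{K^p}$. We use the same letters for the coordinates on the twist. The functor $\mc Q$ is right exact, and it commutes with exterior products and finite direct images.

Call $\mc N$ \emph{good} if
\[
\HH^{i}(\mc N)=H^i(\mc Q(\mc N))=0\quad\text{for } i>0,\qquad\text{and}\qquad
\HH^0(\mc N)\xrightarrow{\ \sim\ }H^0(\mc Q(\mc N)).
\]

\begin{lem}\label{lem good}
\leavevmode
\begin{enumerate}
\item[(i)] Let $0\to\mc N'\to\mc N\to\mc N''\to0$ be exact, and suppose that the support of $\mc N''$ contains no associated point of $\mc Q(\mc N')$. Then the sequence remains exact after applying $\mc Q$. If $\mc N'$ and $\mc N''$ are good, then so is $\mc N$.
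\item[(ii)] Let $\mc N$ be good and $\HH^{>0}(\mc N')=0$. If a map $\mc N\to\mc N'$ is bijective on $\mc Q$ and surjective on $\HH^0$, then $\mc N'$ is good.
\item[(iii)] On $X_a=\PP^a$ we have $\mc Q(\mc S_a)=\mc O(\si_\mu-2)$ and $\mc Q(\mc S^*_a)=\mc O(\si_\mu-1)$. If $\si_\mu\geq1$ and $\mc N$ is good, then $\mc S_a\star\mc N$ and $\mc S_a^*\star\mc N$ are good.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the kernel of $\mc Q(\mc N')\to\mc Q(\mc N)$ is supported on the support of $\mc N''$, so it is zero. The rest of (i) and part (ii) are diagram chases.

For $a=1$, the Cartier isomorphism shows that the cohomology sheaves in the variable $u$ are $\mc O(\si_\mu)$ in degree $-1$, and $\mc O(\si_\mu-2)$ or $\mc O(\si_\mu-1)$ in degree 0. These sheaves have no $H^1$. The modules $\mc S_a$, $\mc S_a^*$ do not depend on $z$ and are direct summands of direct images of exterior powers. So (iii) follows from the K\"unneth formula.
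\end{proof}

We need an explicit form of the quotients in Proposition \ref{prop str}(i), (iii). Take the residue \eqref{res} along $a$ clusters at distinct unmarked points $u_1,\dots,u_a$, disjoint from the remaining points $t_i$. This kills the terms of the filtration with index less than $a$.

The generator of our module contains the factors $(u_i-t_{i'})^{2kc}$, $(u_i-u_{i'})^{2k^2c}$ and $(u_i-z_b)^{-kc}$. In characteristic 0 the same factors occur with $c_1$ in place of $c$, and $k(c-c_1)=-pm$. Therefore, after applying $\mc Q$, the residue identifies the sections of the $a$-th quotient with sums of expressions
\begin{equation}\label{layer}
G(u_1,\dots,u_a)\,\prod_{i}\frac{R(u_i)^m}{y(u_i)^{2m}}\,\prod_{i<i'}(u_i-u_{i'})^{-2km}\ \ox\ \phi .
\end{equation}
Here $R(u)=\prod_b(u-z_b)$, $y(u)=\prod_i(u-t_i)$, the polynomial $G$ is symmetric, and $\phi$ is a section for the remaining points. The degree of $G$ in each variable is at most $\si_\mu-2$ in case (i), and at most $\si_\mu-1$ in case (iii).

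\subsection{Relation to KZ equations}

\begin{prop}\label{prop KZ}
With $j,l$ as in Theorem \ref{thm main},
\[
\dim_{K^p}\Sol(n,r,\ka)=\dim_{K^p}\HH^0\big(\mc M^*_{\mu_s}(r,j,l)\big).
\]
\end{prop}

\begin{proof}
Put $\mc M(c)=\mc M_r(c;x)$ with $x=(n-2r+2)c+n-1$. For this $x$ the twist is zero, so $\mc M(c)$ is also defined as an ordinary module in characteristic 0.

First let $c$ be transcendental. Then $\mc M(c)$ is clean at $\infty$. Since $Y_r$ is affine, the direct image of $\mc M(c)$ to the generic point of the $z$-space is concentrated in degree 0. Denote this direct image by $\mc G$.

The eigenvalues of the Euler field show that $\mc P_b(c,-c)$ has factors of depths 0 and 2 only. Hence $\mc L^2_b$ is the kernel of the map $\mc P_b\to\mc P_{b-2}$ of Lemma \ref{lem L}(i). The space of reduced divisors of degree $b$ that avoid the marked points has Euler characteristic $(-1)^b\binom{n+b-2}b$. So the rank of $\mc G$ is the coefficient of $q^r$ in
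\[
(1-q^2)^n(1-q)^{1-n}=(1+q)^n(1-q).
\]
This is the rank of the KZ connection.

The forms $\om_J$ are sections of $\mc M(c)$ over $Y_r$. Indeed, $\om_J$ is the generator times a function that vanishes when two of the $t_i$ equal $z_a$. By Theorem \ref{thm C}(i), the classes of the $\om_J$ in the twisted cohomology of the open stratum span the dual of the KZ connection. These classes come from $\mc G$. By the equality of ranks, $\mc G$ is dual to the KZ connection.

The projection $X_r\to\operatorname{Spec}K$ is proper. By generic freeness, these conclusions therefore hold over $K$ for all $c\in\F_p$ that are not roots of a fixed nonzero polynomial in $\Z[c]$. We enlarge this polynomial so that, for the other $c$, the number $-c/p$ is at distance at least $C/p$ from every fraction.

Suppose that $c=-M$ is not a root. Then $\HH^0(\mc M(c))=\mc G/\sum_a\der_a\mc G$. The Cartier functional $K\to K^p$ identifies the $K^p$-dual of this space with the flat sections of the dual of $\mc G$, that is, with $\Sol(n,r,\ka)$. Now move $c$ from $-M$ to the value $c^+$ attached to $\mu_s$. Along the way the factors of $\beta_1,\beta_2$ have the form $ac+b$, with $0<a\leq n$ and $b$ bounded in terms of $n$. They do not vanish, so $\mc M(-M)=\mc M(c^+)$. For $\mc M(c^+)$ we have $\tau_{\mu_s}=0$, and $x_1+(j'-1)c_1<0$ for all $j'\geq1$. Hence $\mc M(c^+)=\mc M^*_{\mu_s}(r,j,l)$.

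It remains to treat the reductions of finitely many algebraic numbers $c_0\neq0$. Replace $c_0$ by $c_0+a$, where $a$ is a fixed integer of large absolute value, of the same sign as $c_0$ if $c_0$ is rational. The isomorphism of Theorem \ref{thm C}(ii) can be reduced modulo large $p$, so the dimension does not change. If $c_0$ is rational with denominator at most $n$, the replacement moves $\eta$ away from the nearby fraction. Otherwise, for large $p$, no fraction lies within $|a|/p$ of $\eta$. In both cases $\mu_s$ is unchanged.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

\subsection{Admissible triples}
Denote by $r_0$ the value of $r$ in Theorem \ref{thm main}, and put $N=n-2r_0+1$. From now on $r$ varies between $0$ and $r_0$.

Call a triple $(r,j,l)$ \emph{admissible at a fraction} $\mu$ if, for some $i\geq1$,
\begin{equation}\label{adm}
\mu_{i-1}\leq\mu\leq\mu_i,\qquad j\leq k_i,\qquad
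\tau_\mu(r,j,l)\ \geq\ N(\mu_s-\mu)-\frac1{k_i}+j(\mu_i-\mu).
\end{equation}

\begin{lem}\label{lem adm}
Let $(r,j,l)$ be admissible at $\mu=m/k$.
\begin{enumerate}
\item[(i)] The triples $(r,j,l+1)$ and $(r-k,j,l+2m)$ are admissible at $\mu$, the latter if $r\geq k$.
\item[(ii)] If $k\leq r_0$, then $\si_\mu\geq r_0+2$.
\item[(iii)] If $\mu>0$ and $j\leq k$, then the triple is admissible at the parent of $\mu$ and at all fractions between the parent and $\mu$.
\item[(iv)] If $\mu>0$ and $j>k$, then every triple $(r',j',l')$ with $j'\leq k$ and $\si_\mu(r',j',l')\geq\si_\mu(r,j,l)-1$ is admissible at $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
The replacements in (i) do not decrease $\tau_\mu$. For (ii), use $N(\eta-\mu_s)\leq1$ and \eqref{cond}:
\[
\si_\mu\ \geq\ N(k\eta-m)-2k\ \geq\ r_0+2 .
\]

When $\mu$ decreases, the left side of the inequality in \eqref{adm} grows at least as fast as the right side. At $\mu=\mu_{i-1}$ the right side equals
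\[
N(\mu_s-\mu_{i-1})+\frac{j-k_{i-1}}{k_{i-1}k_i}.
\]
If $j\leq k_{i-1}$ and $i\geq2$, this implies \eqref{adm} for the index $i-1$. The parent of a fraction in $(\mu_{i-1},\mu_i]$ is at least $\mu_{i-1}$. This proves (iii).

In (iv) we must have $\mu=\mu_{i-1}$, since the other fractions of the interval have denominators at least $k_i$. Then $\tau_\mu\geq N(\mu_s-\mu)$, and the new triple satisfies \eqref{adm} for the index $i-1$.
\end{proof}

\begin{prop}\label{prop ind}
Let $(r,j,l)$ be admissible at $\mu=m/k$.
\begin{enumerate}
\item[(a)] If $\mu>0$ and $j\leq k$, then $\mc I_\mu(r,j,l)$ is good, and the map \eqref{slide} is bijective on $\mc Q$.
\item[(b)] The module $\mc M^+_\mu(r,j,l)$ is good. Its sheaf $\mc Q$ has an increasing filtration whose $a$-th quotient is the direct image of
\[
\mc O_{X_a}(\si_\mu-2)\boxtimes\mc T_\mu(r-ak,j,l+2am),
\]
where $\mc T_\mu$ denotes the term $a=0$ of this filtration. The $a$-fold residue kills the lower terms and identifies this quotient as in \eqref{layer}.
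\item[(c)] At each associated point of $\mc Q(\mc M_\mu^+(r,j,l))$ all multiplicities are at most $k$, and the multiplicity of $\infty$ is less than $\min(j,k)$.
\end{enumerate}
\end{prop}

For $\mu=0$ the residue along a single point is the identity map, and $\mc T_0(r,j,l)=0$ unless $r=0$.

We prove the proposition by induction on $\mu$ and, for fixed $\mu$, on $r$. Section \ref{sec 0} treats $\mu=0$. In Section \ref{sec b} we deduce (b) and (c) from (a). Part (a) is proved in Sections \ref{sec res}--\ref{sec a}.

\subsection{The fraction $\mu=0$}\label{sec 0}
We first show that $\mc M_0^*(r,1,l-1)$ is good and has $\mc Q=\mc O(l-2)$. Let $\mc N^a_r$ be the analogous module with local model $\mc L^2$ at $z_1,\dots,z_a$ and with the minimal extension at $z_{a+1},\dots,z_n$. Then $\mc N_r^0=\mc S_r^*$, for which the claim holds.

By Lemma \ref{lem L}, the module $\mc L^2$ is a quotient of the $!$-extension, and it has exactly one factor of positive depth. That factor has depth 1. So there is an exact sequence
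\[
0\to\mc N_{r-1}^{a-1}\to\mc N_r^a\to\mc N_r^{a-1}\to0,
\]
where the first module is placed on the hyperplane $H$ of divisors containing $z_a$.

The module $\mc N_r^{a-1}$ does not depend on $z_a$. Multiplication by $\der_a$ therefore embeds its de Rham cohomology of degree $0$ into that of degree $-1$, both locally and globally. By induction on $a$, the connecting homomorphism gives a map $\mc O(l-2)\to\mc O(l-2)|_H$.

This map is nonzero. Near a generic point of $H$, the module $\mc N^a_r$ is the product of $\mc P_1$, in the coordinate $t_1-z_a$, with a trivial module. The sheaf $\mc Q(\mc P_1)$ is a line bundle, so the connecting homomorphism is onto there. It kills the directions along $H$, and $\der_a$ is transversal to $H$.

Our map is therefore a nonzero multiple of the restriction to $H$. It is surjective on sheaves and on global sections. Hence $\mc N^a_r$ has the same $\mc Q$ and $\HH^{\geq0}$ as $\mc N_r^{a-1}$. This proves the claim.

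By Lemma \ref{lem ch}(ii) and Proposition \ref{prop str}(iv), the module $\mc M_0^*(r,1,l-1)$ maps onto $\mc M_0^+(r,j,l)$, and the kernel has $\HH^{>0}=0$. The induced surjection on $\mc Q$ is generically bijective, and its source is a line bundle. So it is bijective. Lemma \ref{lem good}(ii) gives (b) and (c).

\subsection{Appearance of clusters}\label{sec b}
Let $\mu>0$, and assume (a) at $\mu$. By (c) for the parent, at the associated points of $\mc Q(\mc I_\mu(r,j,l))$ all multiplicities are less than $k$, and the multiplicity of $\infty$ is less than $j$.

Suppose that $j\leq k$. We use the filtration of Proposition \ref{prop str}(i). The sum of the numbers $\lfloor\text{multiplicity}/k\rfloor$ is at least $a$ on the support of the $a$-th quotient. It equals $a$ at the associated points of the sheaf $\mc Q$ of that quotient. So Lemma \ref{lem good}(i) applies at each step. The quotients are good by Lemmas \ref{lem good}(iii) and \ref{lem adm}. This proves (b) and (c), with
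\begin{equation}\label{cT1}
\mc T_\mu(r,j,l)=\mc Q(\mc I_\mu(r,j,l)).
\end{equation}

Next consider the sequence for $\mc J_\mu$ in Proposition \ref{prop str}(iii), assuming that both triples in it are admissible. The last module is supported where the multiplicity of $\infty$ is at least $j$. By Lemma \ref{lem good}(i), $\mc J_\mu$ is good, and the sequence
\begin{equation}\label{cJ}
0\to\mc Q(\mc I_\mu(r,j,l))\to\mc Q(\mc J_\mu(r,j,l))\to\mc Q(\mc I_\mu(r-j,k-j,l+m))\to0
\end{equation}
is exact. At the associated points of the middle sheaf all multiplicities are less than $k$. For the multiplicity of $\infty$ this holds because $j+(k-j)=k$.

Now suppose that $j>k$. Choose $j',l'$ with $1\leq j'\leq k$ and $kl'-mj'=kl-mj-1$. Then $\mc M^!_\mu(r,j,l)=\mc M_\mu^*(r,j',l')$ by Lemma \ref{lem ch}(ii). All triples that occur in Proposition \ref{prop str}(iii), (iv) are admissible, by Lemma \ref{lem adm}(iv). The argument used for $j\leq k$ shows that $\mc M_\mu^*(r,j',l')$ is good, and that its sheaf $\mc Q$ has the filtration required in (b) and the property (c). Note that $\si_\mu(r,j',l')-1=\si_\mu(r,j,l)-2$.

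The surjection $\mc M^!_\mu\to\mc M_\mu^+$ is an isomorphism near all associated points of $\mc Q(\mc M^!_\mu)$, so it is bijective on $\mc Q$. Its kernel has $\HH^{>0}=0$. Lemma \ref{lem good}(ii) gives (b) and (c), with
\begin{equation}\label{cT2}
\mc T_\mu(r,j,l)=\mc Q(\mc J_\mu(r,j',l')).
\end{equation}

\subsection{Multiple residues}\label{sec res}
We turn to (a). Let $m'/k'$ be the parent of $\mu=m/k$. Put
\[
d_b=k'+bk,\qquad q_b=m'+bm,\qquad \nu_b=q_b/d_b,
\]
for all $b\geq0$ with $d_b\leq n$. Then $\nu_{b-1}$ is the parent of $\nu_b$, and the last $\nu_b$ immediately precedes $\mu$. We have
\[
md_b-kq_b=1,\qquad d_bq_{b'}-q_bd_{b'}=b'-b .
\]
Put $\si=\si_\mu(r,j,l)$ and $\si_b=\si_{\nu_b}(r,j,l)$, so that $\si_{b+1}=\si_b+\si$.

No fraction with denominator at most $d_b$ lies strictly between $\nu_b$ and $\mu$. So the module $\mc B_{d_b}$ does not change on this interval, and the residue at $\nu_b$ gives a map
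\[
\rho_b:\mc Q(\mc B_{d_b})\to\F_p[u]
\]
throughout the interval. We call it the residue along a \emph{cluster of type} $b$. For $\ba=(a_0,a_1,\dots)$, let $\rho_\ba$ be the residue along $a_b$ clusters of type $b$ for all $b$. The clusters are taken at distinct unmarked points, disjoint from the remaining points. We order the sequences $\ba$ lexicographically, comparing the largest types first.

Apply the induction hypothesis at $\dots,\nu_1,\nu_0$ in turn. We obtain an increasing filtration $F_\ba$ of $\mc Q(\mc M_\mu^-(r,j,l))$, in which we omit the indices with zero quotient. It has the following properties.
\begin{itemize}
\item The quotients have no higher cohomology.
\item The terms with $a_1=a_2=\dots=0$ make up $\mc Q(\mc M^+_{\nu_0}(r,j,l))$.
\item If $\bb>\ba$, then $\rho_\bb(F_\ba)=0$.
\end{itemize}
Moreover, by \eqref{layer}, $\rho_\ba$ identifies the sections of the $\ba$-th quotient with sums of expressions $G\,\Pi\ox\phi$, where
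\[
\Pi=\prod_i\frac{R(u_i)^{q(i)}}{y(u_i)^{2q(i)}}\ \prod_{i<i'}(u_i-u_{i'})^{-2q(i)d(i')} .
\]
Here the clusters $u_i$ are listed by decreasing type, and $(d(i),q(i))=(d_b,q_b)$ for a cluster of type $b$. The section $\phi$ belongs to the sheaf $\mc T_{\nu_0}$ of the remaining points. The polynomial $G$ is symmetric in the variables of each type. Its degree in a variable of type $b$ is at most
\begin{equation}\label{deg}
\si_b-2+2\sum_{b'>b}(b'-b)\,a_{b'} .
\end{equation}

The sheaf $\mc Q$ of the source of $D$ has a similar filtration $F'_\ba$, and we use the same notation $\rho_\ba$ for it. Its polynomials $G$ have one more variable $u$, of degree at most $\si-2$. The bounds \eqref{deg} are increased by 2, and $\Pi$ is multiplied by
\[
R(u)^m\,y(u)^{-2m}\prod_i(u-u_i)^{-2md(i)} .
\]
By Lemma \ref{lem adm}, the degree bound of every variable that occurs is at least $r_0$.

\subsection{Merging of two clusters}

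\begin{lem}\label{lem merge}
Let $d_{b+1}\leq r_0$. On $Y_{d_{b+1}}$, with no marked points, we have
\[
\rho_{b+1}D\big(y(u)^{-2m}g(u)\ox\phi\big)=\gamma_b\; g(u)\,(\rho_b\phi)(u)
\]
for $g\in\F_p[u]$ and $\phi\in\mc Q(\mc B_{d_b})$, where $\gamma_b$ is a nonzero constant.
\end{lem}

\begin{proof}
All modules and maps here are products with the trivial module in the center of mass. We remove this factor. What remains is graded, and the degrees that occur in $\mc Q$ are divisible by $p$. We call the degree divided by $p$ the weight.

The residue \eqref{res} has degree 0 in characteristic 0. Hence $\rho_b$ is a functional concentrated in weight
\[
w_b=-d_b(d_b-1)\nu_b=-q_b(d_b-1).
\]
If $d_b=1$, it is an isomorphism. Otherwise its kernel is the image of $\mc Q(\mc B_{d_b}(c))$, where $c=c_1-p\nu_b$ and $c_1>0$. This image is spanned by polynomial multiples of the generator, so its weights are greater than $w_b$.

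Consider the source of $D$. The form $d(u-u')$, where $u'$ is the center of mass of the $d_b$ points, has weight 1. The cluster of size $k$ contributes $-m(k-1)$, and $y(u)^{-2m}$ contributes $-2md_b$. So the lowest weight of the source is
\[
1-m(k-1)-2md_b+w_b=w_{b+1},
\]
and it occurs with multiplicity one. Both sides of the formula are functionals concentrated in this weight. This proves the formula, with some constant $\gamma_b$.

Suppose that $\gamma_b=0$. Put $d=d_{b+1}$. By Proposition \ref{prop str}(ii), $\rho_{b+1}$ then factors through $\mc Q(\mc I_d)$, where $\mc I_d$ is the reduced minimal extension at $\mu$. Mark the origin, and consider the two modules
\[
\mc P_d(c,x+1),\qquad\mc P_d(c,x),\qquad x=-(d-1)c,
\]
for integers $c$ between the value $c^-$ for $\mu$ and the value $c^+$ for $\nu_{b+1}$. After inverting $e$, both become $\mc B_d(c)$. So $\rho_{b+1}$ maps their sheaves $\mc Q$ to $\F_p[u^{\pm1}]$. By the proof of Lemma \ref{lem ch}(i), the two images do not depend on $c$, because no fraction with denominator at most $d$ is crossed.

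Take $c$ at the end $\nu_{b+1}$. Then $c_1$ has denominator $d$, and $\beta_1$ has exactly one zero in $x_1+\Z$. The two modules are therefore the reductions of the $!$- and $*$-extensions across $e=0$. Their images in the cluster module are generated by $du$ and by $du/u$, up to a common power of $u^p$. So the two images in $\F_p[u^{\pm1}]$ are different.

Take $c$ at the end $\mu$. In characteristic 0 both modules map to $\mc J_d(x_1)$. The quotient of their images is supported at the origin, by Lemma \ref{lem P}(ii) and factorization. Since $d>k$, it vanishes by Lemma \ref{lem J}(ii). As $\rho_{b+1}$ factors through $\mc Q(\mc I_d)$, the two images in $\F_p[u^{\pm1}]$ are equal. This is a contradiction.
\end{proof}

\subsection{Disappearance of large clusters}\label{sec a}

\begin{lem}\label{lem kill}
Every global section of $\mc Q(\mc M_\mu^-(r,j,l))$ is the sum of a section of $\mc Q(\mc M^+_{\nu_0}(r,j,l))$ and the image under $D$ of a global section.
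\end{lem}

\begin{proof}
Let $\ba$ have largest type $h\geq1$. It suffices to show that every section of the $\ba$-th quotient is the class of an element $D\psi\in F_\ba$. Let $\ba'$ be obtained from $\ba$ by lowering one cluster from type $h$ to type $h-1$. We look for $\psi$ in $F'_{\ba'}$.

Let $\psi\in F'_{\ba'}$ and $\bb\geq\ba$. We compute $\rho_\bb D\psi$ by Proposition \ref{prop str}(ii) and Lemma \ref{lem merge}. The term in which $D$ acts on the remaining points vanishes, since $\rho_\bb\psi=0$. Clusters of type 0 contribute nothing, since $d_0<k$. Thus $\rho_\bb D\psi$ is a sum over the clusters of $\bb$ of types $b\geq1$ of the terms
\begin{equation}\label{der}
\gamma_{b-1}\,\big[(u-u')^{2md_{b-1}}\,\rho_{\bb'}\psi\big]_{u=u'}\,.
\end{equation}
Here $\bb'$ is obtained by lowering the chosen cluster to type $b-1$, and $u'$ is its variable.

The term \eqref{der} vanishes unless $\bb'\leq\ba'$. This leaves two cases.
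\begin{enumerate}
\item[(1)] The sequence $\bb$ has exactly one cluster of type $h+1$ and none of higher type, and that cluster is lowered.
\item[(2)] We have $\bb=\ba$, and a cluster of type $h$ is lowered.
\end{enumerate}
In both cases the sheaf $\mc T_{\nu_0}$ is the same in the source and in the target. So we may ignore $\phi$.

We use the following fact. If $\alpha\geq f-1$ and $\alpha'\geq0$, then restriction to $u=u'$,
\begin{equation}\label{restr}
H^0\big(\PP^1\times X_f,\mc O(\alpha,\alpha')\big)\to H^0\big(\PP^1\times X_{f-1},\mc O(\alpha+\alpha',\alpha')\big),
\end{equation}
is surjective. Indeed, the kernel sheaf $\mc O(\alpha-f,\alpha'-1)$ has no $H^1$.

Consider case (1). Since $m+q_h=q_{h+1}$, the operation \eqref{der} takes the factor $\Pi$ of the source to that of the target. So it acts on $G$ by restriction to $u=u'$. The degree bound of the merged variable is $(\si-2)+\si_h=\si_{h+1}-2$, and the other bounds also agree with \eqref{deg}. The map $\bb\mapsto\bb'$ preserves the order. Hence $D$ maps $F'_{\bb'}$ to $F_\bb$, and by \eqref{restr} it maps sections onto the sections of the $\bb$-th quotient.

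Now let a polynomial $H$ represent a section of the $\ba$-th quotient. Let $v_1,\dots,v_g$, with $g=a_h-1$, be the variables of type $h$ in $\ba'$. Let $u'$ be a variable of type $h-1$. By \eqref{restr}, there is a polynomial for $\ba'$ of the form
\[
G=G_1\prod_{i=1}^g(u-v_i),\qquad\text{with}\qquad G_1|_{u=u'}=H\prod_{i=1}^g(u'-v_i).
\]
Indeed, the degree bounds for $G_1$ in $u$, $u'$, $v_i$ are
\[
\si-2-g,\qquad \si_{h-1}+2g,\qquad \si_h-1 .
\]
The first two add up to $\si_h-2+g$, as required, and $\si-2-g\geq r_0-g\geq a'_{h-1}$. Lift $G$ to a global section $\psi$ of $F'_{\ba'}$.

Since $G$ vanishes at $u=v_i$, we have $\rho_\bb D\psi=0$ for the sequence $\bb$ of case (1) with $\bb'=\ba'$. In case (2), the restricted factor $\Pi$ has a pole along $u'=v_i$ of order
\[
2md_h+2q_hd_{h-1}=2q_hd_h+2 .
\]
Its other exponents agree with those of the target. The two additional orders are canceled by $G|_{u=u'}=H\prod_i(u'-v_i)^2$. Summing over the $a_h$ clusters of type $h$, we find that $\rho_\ba D\psi$ is represented by $a_h\gamma_{h-1}H$. This is a nonzero multiple of $H$.

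It remains to remove the components $\rho_\bb D\psi$ with $\bb>\ba$. They belong to case (1) and have $\bb'<\ba'$. We remove them in decreasing order, by subtracting suitable sections of $F'_{\bb'}$. This does not change $\rho_{\ba'}\psi$, so it does not change $\rho_\ba D\psi$.
\end{proof}

We can now prove Proposition \ref{prop ind}(a). By Proposition \ref{prop str}(i) and induction on $r$, the kernel of $\mc M_\mu^-\to\mc I_\mu$ is filtered by good modules. The module $\mc M^-_\mu$ is good by Lemma \ref{lem ch}(i) and induction on $\mu$. Hence $\HH^{>0}(\mc I_\mu)=0$, and $\HH^0(\mc M_\mu^-)$ maps onto $\HH^0(\mc I_\mu)$.

The source of $D$ is also good. So Lemma \ref{lem kill} shows that \eqref{slide} is surjective on $\HH^0$. The same lemma for large $l$ shows that \eqref{slide} is surjective on $\mc Q$.

Finally, by (c) for the parent, all multiplicities at the associated points of $\mc Q(\mc M^+_{\nu_0})$ are less than $k$. The map \eqref{slide} is an isomorphism near these points, so it is injective on $\mc Q$. By Lemma \ref{lem good}(ii), $\mc I_\mu$ is good. Proposition \ref{prop ind} is proved. \qed

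\subsection{End of the proof}\label{sec end}
Let $(r,j,l)$ be admissible at $\mu_i$. We claim that
\[
\dim H^0\big(\mc Q(\mc M^+_{\mu_i}(r,j,l))\big)=E_i(r,j,l).
\]
For $i=0$ this was shown in Section \ref{sec 0}. For $i\geq1$ and $j\leq k_i$, Proposition \ref{prop ind}(a) and induction on $i$ give
\[
\dim H^0\big(\mc Q(\mc I_{\mu_i}(r,j,l))\big)=E_{i-1}(r,j,l).
\]
None of the sheaves involved has higher cohomology. Hence \eqref{cT1}, \eqref{cJ} and \eqref{cT2} give \eqref{T1}, \eqref{J} and \eqref{T2}, and Proposition \ref{prop ind}(b) gives \eqref{E}. This proves the claim.

Now take $r=r_0$ and $j,l$ as in Theorem \ref{thm main}. Since $k_s>r_0$, Proposition \ref{prop str}(iii) gives $\mc M^*_{\mu_s}(r_0,j,l)=\mc J_{\mu_s}(r_0,j,l)$. The triples in \eqref{cJ} have $\tau_{\mu_s}=0$, so they are admissible. Hence this module is good, and its $\HH^0$ has dimension $J_s(r_0,j,l)$. Theorem \ref{thm main} now follows from Proposition \ref{prop KZ}. \qed

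\begin{thebibliography}{BMV}

\bibitem[BF]{BF} P.~Belkale, N.~Fakhruddin, {\it Conformal blocks in genus zero and the KZ connection}, arXiv:2302.00798.

\bibitem[BMV]{BMV} P.~Belkale, E.~Mukhin, A.~Varchenko, {\it $p$-curvature operators and Satake-type phenomenon for $\mathfrak{sl}_2$ KZ equations with $\ka=\pm2$}, arXiv:2508.20270.

\bibitem[BFS]{BFS} R.~Bezrukavnikov, M.~Finkelberg, V.~Schechtman, {\it Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[CN]{CN} F.~J.~Calder\'on-Moreno, L.~Narv\'aez-Macarro, {\it Dualit\'e et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres}, Ann. Inst. Fourier 55 (2005), 47--75.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, {\it $p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652.

\bibitem[FS]{FS} B.~Feigin, A.~Stoyanovsky, {\it Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994), 55--72.

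\bibitem[G]{G} V.~Ginzburg, {\it Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986), 327--402.

\bibitem[H]{H} G.~Heckman, {\it A remark on the Dunkl differential-difference operators}, in: Harmonic analysis on reductive groups, Progr. Math. 101, Birkh\"auser, 1991, 181--191.

\bibitem[KS]{KS} M.~Kapranov, V.~Schechtman, {\it Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

\bibitem[KZ]{KZ} V.~Knizhnik, A.~Zamolodchikov, {\it Current algebra and Wess--Zumino model in two dimensions}, Nuclear Phys. B 247 (1984), 83--103.

\bibitem[L]{L} E.~Looijenga, {\it The KZ system via polydifferentials}, Adv. Stud. Pure Math. 62 (2012), 189--231.

\bibitem[O]{O} E.~Opdam, {\it Some applications of hypergeometric shift operators}, Invent. Math. 98 (1989), 1--18.

\bibitem[SV1]{SV1} V.~Schechtman, A.~Varchenko, {\it Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

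\bibitem[SV2]{SV2} V.~Schechtman, A.~Varchenko, {\it Solutions of KZ differential equations modulo $p$}, Ramanujan J. 48 (2019), 655--683.

\bibitem[TS]{TS} M.~Takahashi, M.~Suzuki, {\it One-dimensional anisotropic Heisenberg model at finite temperatures}, Progr. Theoret. Phys. 48 (1972), 2187--2209.

\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko, {\it Eigenvectors and eigenvalues of $p$-curvature operators for KZ-type differential connections}, arXiv:2609.25269.

\bibitem[V1]{V1} A.~Varchenko, {\it Multidimensional hypergeometric functions and representation theory of Lie algebras and quantum groups}, World Scientific, 1995.

\bibitem[V2]{V2} A.~Varchenko, {\it On the number of $p$-hypergeometric solutions of KZ equations}, arXiv:2201.11820.

\bibitem[VV]{VV} A.~Varchenko, V.~Vologodsky, {\it Finding all solutions to the KZ equations in characteristic $p$}, arXiv:2405.05159.

\end{thebibliography}

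\end{document}
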